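\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[title]{appendix}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\sm}{\setminus}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cind}{\overset{d}{\longrightarrow}}
\newcommand{\wk}{\overset{\mathrm{w}}{\longrightarrow}}

\title{\textbf{A short proof of convergence to decomposable\\ tail graphical models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Casey and Papastathopoulos proved that a decomposable graphical
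  model, affinely normalized and conditioned on one extreme component,
  converges weakly to a \emph{tail graphical model}. This limit is
  generated by a recursion over the cliques with independent
  innovations. We give a short and elementary proof under the same
  assumptions. The limit recursion is invertible, and we apply its
  inverse to the normalized vector before taking any limit. In the new
  coordinates the target is a product measure, and convergence follows
  from the multiplication rule for probabilities, applied to bounded
  rectangles. The proof needs no characteristic functions, tightness
  estimates or extended continuous mapping theorem. It also yields the
  \emph{tail noise} theorem for block graphs.
\end{abstract}

\section{Introduction}
A flood at one site of a river network, or a large loss in one part of
a portfolio, changes the risk at every other site or position.
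Conditional extreme value theory \citep{HT04,HR07} describes this
change through the limit law of a normalized random vector given that
one component is large. It covers both \emph{asymptotic dependence},
where other components can be as extreme as the conditioning one, and
\emph{asymptotic independence}, where they cannot. In high dimensions
the limit is hard to model without further structure, so it is useful
to know that it retains the conditional independence relations of the
original vector.

Results of this kind begin with \citet{Smith92}, who found that an
asymptotically dependent Markov chain started at a high level behaves
like a random walk, the \emph{tail chain}. \citet{JS14} treated
multivariate chains, \citet{Segers20} trees, and \citet{AS23} block
graphs. Asymptotically independent chains were studied by \citet{KS15}
and \citet{PSTB17}, and chains of higher order by \citet{PCT23}.
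\citet[Theorem~1]{CP23} carried the affine theory over to all
decomposable graphical models, and their theorem is the subject of
this paper. Other approaches to extremes on graphs include those of
\citet{EH20} and \citet{PW26}.

The usual proof of such a theorem adds one vertex or one clique at a
time. At each step it has to justify a limit
\begin{equation}
  \int g_t\,\dd\mu_t\longrightarrow\int g\,\dd\mu,
  \label{eq:usual}
\end{equation}
where $\mu_t$ is the law of the variables already treated and $g_t$ is
the integral of a test function against the next transition kernel.
Both vary with the threshold $t$, and $g$ depends on the earlier
variables. \citet{CP23} work with characteristic functions and obtain
\eqref{eq:usual} from five subsidiary results, their Lemmas~2--6.
These include a convergence lemma of \citet{KS15}, a uniform tightness
estimate, and an equicontinuity argument with a partition of unity. We
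know of no other published proof of their theorem. The shortest
related arguments we know are those of \citet[Theorem~2.1]{JS14} and
\citet[Theorem~1]{Segers20} for rescaled chains and trees. They show
that $g_t(y_t)\to g(y)$ when $y_t\to y$, and then invoke the extended
continuous mapping theorem \citep[Theorem~18.11]{vdV98} at each step.

Our proof removes the need for \eqref{eq:usual}. The tail graphical
model is $\bm H(\bm\varepsilon)$, where $\bm\varepsilon$ consists of
independent innovations and $\bm H$ is a homeomorphism. The normalized
vector can therefore be written exactly as $\bm H(\bm\eta)$, with the
\emph{same} map $\bm H$, and it remains to show that $\bm\eta$
converges to $\bm\varepsilon$. When the earlier blocks of $\bm\eta$ lie
in bounded sets, the normalized separator is bounded too. On that
event the conditional probabilities for the next block converge
uniformly to \emph{constants}, which can be taken out of the integral
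whatever the law of the earlier variables. The complete argument takes
about a page.

Its ingredients have precedents. For the chains of \citet{Smith92},
$\bm\eta$ is the vector of increments. The algebraic identity
\eqref{eq:identity} below is the change of variable in Lemma~6 of
\citet{CP23}, and the remainder terms in it go back to \citet{PSTB17}.
Passing from conditional to joint convergence is a classical theme
\citep{Seth61,Sweeting89}, of which our Lemma~\ref{lem:product} is an
elementary instance. What we add is the use of $\bm H^{-1}$ on the
whole vector, which reduces the theorem to that instance.

Section~\ref{sec:background} sets up the model and recalls the facts
about weak convergence that we use. Section~\ref{sec:main} states the
two limit theorems, and Section~\ref{sec:example} illustrates the new
coordinates. The proofs are in Appendix~\ref{app:proofs}.

\subsection{Some notation}
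Let $V=\{1,\dots,d\}$ and $\RR_+=(0,\infty)$. For $A\subseteq V$ we
write $\bm x_A=(x_j:j\in A)\in\RR^A$. Arithmetic, inequalities and
divergence to infinity are understood componentwise. The arrows $\wk$
and $\cind$ denote weak convergence and convergence in distribution,
and $\partial D$ is the boundary of a set $D$.

\section{Background}
\label{sec:background}
\subsection{Decomposable graphical models}
Let $\GG$ be a connected chordal graph on $V$, and fix $v\in V$. List
the maximal cliques as $C_1,\dots,C_N$, in an order that has the
running intersection property and satisfies $v\in C_1$
\citep[Chapter~2]{Lau96}. Put $V_0=\{v\}$ and
\[
  V_i=C_1\cup\dots\cup C_i,\qquad S_i=C_i\cap V_{i-1},\qquad
  R_i=C_i\sm S_i,\qquad i=1,\dots,N.
\]
Thus $S_1=\{v\}$, and $R_1,\dots,R_N$ partition $V\sm v$. If every
separator $S_i$ is a single vertex, $\GG$ is a \emph{block graph}.

A \emph{graphical model} relative to $\GG$ is here a random vector
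$\bm X$ with transition kernels $\pi_i$ such that
\begin{equation}
  \PP(\bm X_{R_i}\in\cdot\mid\bm X_{V_{i-1}})=\pi_i(\bm X_{S_i},\cdot)
  \quad\text{a.s.},\qquad i=1,\dots,N.
  \label{eq:markov}
\end{equation}
For $i=1$ this just defines $\pi_1$. For $i\ge2$,
\citet[Section~2.1]{CP23} impose the relation with $\bm X_{V\sm R_i}$
in place of $\bm X_{V_{i-1}}$, which implies \eqref{eq:markov} by the
tower property. The global Markov property also implies
\eqref{eq:markov}. The versions $\pi_i$ are fixed throughout, and no
densities are assumed.

\subsection{Conditional extreme value theory}
We work on the exponential scale.
\begin{description}[wide=0pt]
\item[Assumption $A_0$.] \emph{Each component of $\bm X$ has the unit
    exponential distribution.}
\end{description}
We may thus take $\bm X$ to have values in $\RR_+^V$. It will be
normalized in two ways, always with measurable location functions and
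measurable, strictly positive scale functions. The first way uses
functions $a_j,b_j$ of the conditioning variable, and the second uses
$\RR^{R_i}$-valued functions $\bm a^{(i)},\bm b^{(i)}$ of the
separator:
\begin{equation}
  Y_j=\frac{X_j-a_j(X_v)}{b_j(X_v)},\quad j\in V,\qquad\qquad
  \bm\xi_i=\frac{\bm X_{R_i}-\bm a^{(i)}(\bm X_{S_i})}
  {\bm b^{(i)}(\bm X_{S_i})},\quad i=1,\dots,N.
  \label{eq:normed}
\end{equation}
We set $a_v(t)=t$ and $b_v(t)=1$, so that $Y_v=0$. Let
$K_i(\bm s,\cdot)$ be the image of $\pi_i(\bm s,\cdot)$ under
$\bm u\mapsto\{\bm u-\bm a^{(i)}(\bm s)\}/\bm b^{(i)}(\bm s)$. Then
\eqref{eq:markov} becomes
\begin{equation}
  \PP(\bm\xi_i\in\cdot\mid\bm X_{V_{i-1}})=K_i(\bm X_{S_i},\cdot)
  \quad\text{a.s.}
  \label{eq:kernel}
\end{equation}

\subsection{Weak convergence}
\label{sec:weak}
We use the portmanteau theorem, the ordinary continuous mapping theorem
and Slutsky's lemma \citep[Chapter~2]{vdV98}. The last is needed only
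for constants: if $\bm U_n\cind\bm U$, $\bm c_n\to\bm0$ and
$\bm d_n\to\bm1$, then $(\bm U_n-\bm c_n)/\bm d_n\cind\bm U$.

We also use the standard fact that weak convergence can be checked on
bounded rectangles \citep[cf.][Theorem~2.2]{Bill99}. Let
$G=G_0\otimes\dots\otimes G_N$ be a product of probability measures on
Euclidean spaces. Call $D=D_0\times\dots\times D_N$ a \emph{bounded
  continuity rectangle} if each $D_i$ is a bounded Borel set with
$G_i(\partial D_i)=0$. If probability measures $\mu_t$ satisfy
$\mu_t(D)\to G(D)$ for all such $D$, then $\mu_t\wk G$. To see this,
choose $\theta\in\RR$ so that no univariate margin of $G$ has an atom
in $\theta+\mathbb Q$. An open set $O$ is a countable disjoint union of
half-open dyadic cubes translated by $\theta\bm1$, and these are
bounded continuity rectangles. Fatou's lemma gives
$\liminf_t\mu_t(O)\ge G(O)$, which is the portmanteau criterion.

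\section{Extremes of decomposable graphical models}
\label{sec:main}
\subsection{Decomposable tail graphical models}
The next two assumptions are those of \citet{CP23}, in shorter
notation. The first concerns the clique $C_1$.
\begin{description}[wide=0pt]
\item[Assumption $A_1$.] \emph{There are norming functions
    $\bm a^{(1)},\bm b^{(1)}$ and a probability measure $G_1$ on
    $\RR^{R_1}$ with non-degenerate margins such that, as
    $t\to\infty$, $\bm a^{(1)}(t)+\bm b^{(1)}(t)\bm z\to\infty$ for
    every $\bm z$, and $K_1(t,\cdot)\wk G_1$.}
\end{description}
The second concerns each later clique when its separator takes the
value
\[
  \bm T_i(\bm z,t)=\bm a_{S_i}(t)+\bm b_{S_i}(t)\,\bm z,
  \qquad\bm z\in\RR^{S_i}.
\]
If $v\in S_i$, only vectors with $z_v=0$ need be considered.
\begin{description}[wide=0pt]
\item[Assumption $A_2$.] {\em There are norming functions $a_j,b_j$,
    $j\in V\sm v$, with $\bm a_{R_1}=\bm a^{(1)}$,
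    $\bm b_{R_1}=\bm b^{(1)}$ and $a_j(t)+b_j(t)z\to\infty$ for every
    $z\in\RR$, and norming functions $\bm a^{(i)},\bm b^{(i)}$, such
    that the following hold for $i=2,\dots,N$ as $t\to\infty$.
    \begin{enumerate}
    \item[$(i)$] The limits
      \[
        \bm\psi_i(\bm z)=\lim_{t\to\infty}
        \frac{\bm a^{(i)}\{\bm T_i(\bm z,t)\}-\bm a_{R_i}(t)}
        {\bm b_{R_i}(t)},\qquad
        \bm\phi_i(\bm z)=\lim_{t\to\infty}
        \frac{\bm b^{(i)}\{\bm T_i(\bm z,t)\}}{\bm b_{R_i}(t)}
      \]
      exist in $\RR^{R_i}$ and are continuous in $\bm z$, and the
      remainders
      \[
        \bm r_i^a(\bm z,t)=
        \frac{\bm a_{R_i}(t)+\bm b_{R_i}(t)\bm\psi_i(\bm z)
          -\bm a^{(i)}\{\bm T_i(\bm z,t)\}}
        {\bm b^{(i)}\{\bm T_i(\bm z,t)\}},\qquad
        \bm r_i^b(\bm z,t)=\bm1-
        \frac{\bm b_{R_i}(t)\bm\phi_i(\bm z)}
        {\bm b^{(i)}\{\bm T_i(\bm z,t)\}}
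      \]
      tend to zero uniformly for $\bm z$ in compact sets.
    \item[$(ii)$] For some probability measure $G_i$ on $\RR^{R_i}$
      with non-degenerate margins,
      $K_i\{\bm T_i(\bm z,t),\cdot\}\wk G_i$ uniformly for $\bm z$ in
      compact sets.
    \end{enumerate}}
\end{description}

\begin{remark}
  \label{rem:used}
  Put $\bm\psi_1=\bm0$ and $\bm\phi_1=\bm1$. The remainders then vanish
  for $i=1$, and $A_1$ is the case $i=1$ of $A_2(ii)$. So for every
  $i=1,\dots,N$, whenever $t_n\to\infty$ and $(\bm z_n)$ is bounded,
  \begin{equation}
    \bm r_i^a(\bm z_n,t_n)\to\bm0,\qquad
    \bm r_i^b(\bm z_n,t_n)\to\bm0,\qquad
    K_i\{\bm T_i(\bm z_n,t_n),\cdot\}\wk G_i.
    \label{eq:seq}
  \end{equation}
  This holds whether the uniformity in $A_2(ii)$ refers to integrals of
  bounded continuous functions or to distribution functions at
  continuity points. Also $\bm\phi_i>\bm0$ everywhere, since a zero
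  component of $\bm\phi_i(\bm z)$ would make that component of
  $\bm r_i^b(\bm z,t)$ equal to $1$ for all $t$.
\end{remark}

\begin{theorem}[{\citealp[Theorem~1]{CP23}}]
  \label{thm:main}
  Suppose that the graphical model $\bm X$ on the connected chordal
  graph $\GG$ satisfies $A_0$, $A_1$ and $A_2$. Then
  \[
    \left(X_v-t,\
      \frac{\bm X_{V\sm v}-\bm a_{V\sm v}(X_v)}{\bm b_{V\sm v}(X_v)}
    \right)\,\bigg|\,\{X_v>t\}\ \cind\ (E_v,\bm Z_{V\sm v}),
    \qquad t\to\infty,
  \]
  where $Z_v=0$,
  \begin{equation}
    \bm Z_{R_i}=\bm\psi_i(\bm Z_{S_i})
    +\bm\phi_i(\bm Z_{S_i})\,\bm\varepsilon_i,\qquad i=1,\dots,N,
    \label{eq:recursion}
  \end{equation}
  and $E_v,\bm\varepsilon_1,\dots,\bm\varepsilon_N$ are mutually
  independent, with $E_v$ unit exponential and
  $\bm\varepsilon_i\sim G_i$. In particular, $E_v$ is independent of
  $\bm Z_{V\sm v}$.
\end{theorem}

The proof, in Appendix~\ref{app:main}, solves \eqref{eq:recursion} for
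the innovations and substitutes $\bm Y$ for $\bm Z$. This gives the
\emph{pre-limit innovations}
\begin{equation}
  \bm\eta_i=\frac{\bm Y_{R_i}-\bm\psi_i(\bm Y_{S_i})}
  {\bm\phi_i(\bm Y_{S_i})},\qquad i=1,\dots,N.
  \label{eq:eta}
\end{equation}
By Remark~\ref{rem:used}, this inversion is always possible under
$A_2$. It is not possible for the multiplicative tail chains with
absorption at zero that \citet{JS14} and \citet{Segers20} also treat,
but those lie outside the scope of Theorem~\ref{thm:main}.

\subsection{Tail noise for block graphs}
Assumption $A_2$ can fail when adjacent cliques need scale functions of
different orders. For block graphs, \citet{CP23} then normalize each
clique by its own separator, under the following condition.
\begin{description}[wide=0pt]
\item[Assumption $B_1$.] \emph{For every clique $C_i$ and every
    $u\in C_i$, Assumption $A_1$ holds with $(C_i,u)$ in place of
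    $(C_1,v)$.}
\end{description}
We need only the case where $u$ is the vertex of $S_i$. It provides
$\bm a^{(i)}$, $\bm b^{(i)}$ and $G_i$ such that, as $s\to\infty$,
\begin{equation}
  \bm a^{(i)}(s)+\bm b^{(i)}(s)\bm z\to\infty
  \quad\text{for every }\bm z,\qquad\text{and}\qquad
  K_i(s,\cdot)\wk G_i.
  \label{eq:B1}
\end{equation}

\begin{theorem}[{cf.\ \citealp[Theorem~2]{CP23}}]
  \label{thm:noise}
  Suppose that the graphical model $\bm X$ on the connected block graph
  $\GG$ satisfies $A_0$ and $B_1$. Then
  \[
    (X_v-t,\bm\xi_1,\dots,\bm\xi_N)\mid\{X_v>t\}\ \cind\
    (E_v,\bm\varepsilon_1,\dots,\bm\varepsilon_N),\qquad t\to\infty,
  \]
  where $E_v$ is unit exponential, $\bm\varepsilon_i\sim G_i$, and all
  of these are mutually independent.
\end{theorem}

\section{Example}
\label{sec:example}
Take the path with cliques $C_1=\{1,2\}$ and $C_2=\{2,3\}$, and let
$v=1$. Suppose that both kernels satisfy \eqref{eq:B1} with
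$a^{(i)}(s)=\alpha s$ and $b^{(i)}(s)=s^\beta$, where $0<\alpha\le1$
and $0\le\beta<1$. A H\"usler--Reiss copula has $(\alpha,\beta)=(1,0)$,
and a Gaussian copula with correlation $\rho\in(0,1)$ has
$(\alpha,\beta)=(\rho^2,1/2)$. As in \citet[Example~2]{PSTB17},
Assumption $A_2$ holds with $a_3(t)=\alpha^2t$, $b_3(t)=t^\beta$ and
\[
  \psi_2(z)=\alpha z,\qquad\phi_2(z)=\alpha^\beta,\qquad
  r_2^a(z,t)=0,\qquad
  r_2^b(z,t)=1-(1+zt^{\beta-1}/\alpha)^{-\beta}.
\]
Definitions \eqref{eq:normed} and \eqref{eq:eta} give
\[
  \eta_1=\xi_1=\frac{X_2-\alpha X_1}{X_1^\beta},\qquad
  \eta_2=\frac{X_3-\alpha X_2}{(\alpha X_1)^\beta},\qquad
  \xi_2=\frac{X_3-\alpha X_2}{X_2^\beta}.
\]
The limit recursion $(Y_2,Y_3)=(\eta_1,\alpha\eta_1+\alpha^\beta\eta_2)$
thus holds exactly at every level. In the H\"usler--Reiss case,
$\eta_1$ and $\eta_2$ are the increments of the chain. In the Gaussian
case, $\eta_2$ is $\xi_2$ multiplied by $\{X_2/(\alpha X_1)\}^{1/2}$.
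This factor is unbounded on $\{X_1>t\}$, but it tends to $1$ uniformly
once $\eta_1$ is confined to a bounded set. That is why the proof uses
bounded rectangles.

\begin{appendices}
\section{Proofs}
\label{app:proofs}
\subsection{A subsidiary result}
Let $\bm\eta_1,\dots,\bm\eta_N$ be any random vectors such that
$\bm\eta_i$ is a given measurable function of $\bm X_{V_i}$. A point
$\bm x\in\RR_+^{V_{i-1}}$ then determines values of
$\bm\eta_1,\dots,\bm\eta_{i-1}$. Call a sequence of such points
\emph{admissible} if, along it, $x_v\to\infty$ and these values stay
bounded.

\begin{lemma}
  \label{lem:product}
  Assume $A_0$, and let $G_0$ be the unit exponential law. For each
  $i=1,\dots,N$, suppose that some version $L_i(\bm x,\cdot)$ of the
  conditional law of $\bm\eta_i$ given $\bm X_{V_{i-1}}=\bm x$ converges
  weakly to a fixed probability measure $G_i$ along every admissible
  sequence. Then the law of $(X_v-t,\bm\eta_1,\dots,\bm\eta_N)$ given
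  $X_v>t$ converges weakly to $G_0\otimes\dots\otimes G_N$ as
  $t\to\infty$.
\end{lemma}

\begin{proof}
  Write $\PP_t$ and $\EE_t$ for probability and expectation given
  $X_v>t$, where $t>0$. Fix a bounded continuity rectangle
  $D_0\times\dots\times D_N$ and put
  \[
    F_i=\{X_v-t\in D_0,\ \bm\eta_1\in D_1,\dots,\bm\eta_i\in D_i\},
    \qquad i=0,\dots,N.
  \]
  For $i\ge1$, let $\delta_i(t)$ be the supremum of
  $|L_i(\bm x,D_i)-G_i(D_i)|$ over the points $\bm x$ at which $x_v>t$
  and $\bm\eta_j\in D_j$ for $1\le j<i$, with $\sup\emptyset=0$. Any
  sequence of such points taken along $t_n\to\infty$ is admissible, and
  $G_i(\partial D_i)=0$. Hence $\delta_i(t)\to0$.

  The events $F_{i-1}$ and $\{X_v>t\}$ are determined by
  $\bm X_{V_{i-1}}$, so
  \[
    \bigl|\PP_t(F_i)-G_i(D_i)\,\PP_t(F_{i-1})\bigr|
    =\Bigl|\EE_t\bigl[1_{F_{i-1}}
    \{L_i(\bm X_{V_{i-1}},D_i)-G_i(D_i)\}\bigr]\Bigr|
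    \le\delta_i(t).
  \]
  By lack of memory, $\PP_t(F_0)=G_0(D_0)$. Therefore
  \[
    \Bigl|\PP_t(F_N)-\prod_{i=0}^NG_i(D_i)\Bigr|
    \le\sum_{i=1}^N\delta_i(t)\longrightarrow0,
  \]
  and the criterion of Section~\ref{sec:weak} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}
\begin{proof}
  Since $S_i\subseteq V_{i-1}$ and $\bm\psi_i,\bm\phi_i$ are
  continuous, recursion \eqref{eq:recursion} defines continuous maps
  $\bm H_i$, each on a whole Euclidean space, with
  $\bm Z_{V_i}=\bm H_i(\bm\varepsilon_1,\dots,\bm\varepsilon_i)$. Here
  $\bm H_0=0$. Define $\bm\eta_i$ by \eqref{eq:eta}; it is a measurable
  function of $\bm X_{V_i}$. By construction, $\bm Y$ satisfies the same
  recursion with innovations $\bm\eta_i$, so
  \begin{equation}
    \bm Y_{V_i}=\bm H_i(\bm\eta_1,\dots,\bm\eta_i),\qquad i=0,\dots,N,
    \label{eq:exact}
  \end{equation}
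  for every value of $\bm X$. By the continuous mapping theorem for the
  fixed map $(e,\bm u)\mapsto(e,\bm H_N(\bm u))$, it suffices to check
  the hypothesis of Lemma~\ref{lem:product}.

  Substitute $\bm X_{S_i}=\bm T_i(\bm Y_{S_i},X_v)$ and
  \[
    \bm X_{R_i}=\bm a_{R_i}(X_v)+\bm b_{R_i}(X_v)
    \{\bm\psi_i(\bm Y_{S_i})+\bm\phi_i(\bm Y_{S_i})\,\bm\eta_i\}
  \]
  into the definition of $\bm\xi_i$. This gives
  \begin{equation}
    \bm\xi_i=\bm r_i^a+(\bm1-\bm r_i^b)\,\bm\eta_i,
    \label{eq:identity}
  \end{equation}
  where the remainders are evaluated at $(\bm Y_{S_i},X_v)$ and
  $\bm1-\bm r_i^b>\bm0$. These remainders are functions of
  $\bm X_{V_{i-1}}$. So by \eqref{eq:kernel} we may take
  $L_i(\bm x,\cdot)$ to be the law of
  \[
    \frac{\bm U-\bm r_i^a(\bm z,x_v)}{\bm1-\bm r_i^b(\bm z,x_v)},
    \qquad\bm U\sim K_i\{\bm T_i(\bm z,x_v),\cdot\},
  \]
  where $\bm z$ is the value of $\bm Y_{S_i}$ at $\bm x$.

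  Along an admissible sequence, $x_v\to\infty$, and $\bm z$ stays
  bounded by \eqref{eq:exact} and the continuity of $\bm H_{i-1}$. By
  \eqref{eq:seq}, the remainders tend to zero and the law of $\bm U$
  tends to $G_i$. Slutsky's lemma gives $L_i(\bm x,\cdot)\wk G_i$, as
  required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:noise}}
\begin{proof}
  Apply Lemma~\ref{lem:product} with $\bm\eta_i=\bm\xi_i$ and
  $L_i(\bm x,\cdot)=K_i(x_{S_i},\cdot)$, as \eqref{eq:kernel} permits.
  Take an admissible sequence in $\RR_+^{V_{i-1}}$, along which the
  components of $\bm\xi_1,\dots,\bm\xi_{i-1}$ are bounded in absolute
  value by $M$. We have $\bm x_{V_0}\to\infty$. If $1\le j<i$ and
  $\bm x_{V_{j-1}}\to\infty$, then $x_{S_j}\to\infty$, and
  \eqref{eq:B1} gives
  \[
    \bm x_{R_j}\ge\bm a^{(j)}(x_{S_j})-M\,\bm b^{(j)}(x_{S_j})
    \longrightarrow\infty.
  \]
  By induction, $\bm x_{V_{i-1}}\to\infty$. In particular
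  $x_{S_i}\to\infty$, so $L_i(\bm x,\cdot)\wk G_i$ by \eqref{eq:B1}.
\end{proof}
\end{appendices}

\end{document}
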